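# A BOXING IDENTITY FOR THE CLASSICAL AND FRACTIONAL PERIMETERS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that the indicator function of every set $E\subset\mathbb R^d$ of finite measure is a signed sum of indicator functions of boxes with a uniformly Lipschitz lid, whose sizes $\ell_i$ satisfy
$$\sum_i \ell_i^{d-1}\le C\operatorname{Per}(E)\qquad\text{and}\qquad \sum_i\ell_i^{d-\alpha}\le C\alpha(1-\alpha)P_\alpha(E)$$
for every $\alpha\in(0,1)$, where $C$ depends only on $d$. This turns the Boxing inequalities into an identity, which can be used in the presence of cancellation. We deduce a local characterization of the divergences of bounded vector fields, a characterization of the measures that satisfy the trace inequality for the fractional gradient, and a trace inequality for even maximal singular integrals on $BV$. We also show that no such decomposition exists for integral cycles of dimension between $2$ and $d-2$.

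## 1. INTRODUCTION AND MAIN RESULTS

Let $d\ge2$. We denote by $\operatorname{Per}(E)$ the perimeter of a measurable set $E\subset\mathbb R^d$, and for $\alpha\in(0,1)$ we write
$$[u]_{W^{\alpha,1}}:=\int_{\mathbb R^d}\int_{\mathbb R^d}\frac{|u(y)-u(z)|}{|y-z|^{d+\alpha}}\,\mathrm dy\,\mathrm dz,\qquad P_\alpha(E):=[\chi_E]_{W^{\alpha,1}}.$$
The Boxing inequalities of Gustin [10] and of Ponce and Spector [19] read as follows.

**Theorem 1.1.** *There exists $C=C(d)>0$ such that every bounded smooth open set $U\subset\mathbb R^d$ can be covered by balls whose radii satisfy $\sum_i r_i^{d-1}\le C\operatorname{Per}(U)$ and $\sum_i r_i^{d-\alpha}\le C\alpha(1-\alpha)P_\alpha(U)$ for every $\alpha\in(0,1)$.*

A covering bounds $\chi_U$ from above. This is enough to integrate against a nonnegative measure, and with the coarea formula it gives the Sobolev, Hardy and trace inequalities in $L^1$; see [15, 19], and [12] for domains. It gives no information when $\chi_U$ is paired with a distribution that changes sign, or is acted on by a singular integral. For such questions one needs to reproduce $\chi_U$ exactly, at the same cost, from pieces that are simple enough to compute with.

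Our pieces are boxes with one irregular face. Fix $L:=3\sqrt d$. A *Lipschitz box* $\Omega$ of size $\ell(\Omega)=\ell$ is the image under an isometry of
$$\{(x',x_d): x'\in(0,\ell)^{d-1},\ 0<x_d<\phi(x')\},$$
where $\phi$ is $L$-Lipschitz and takes its values in $[\ell,2\ell]$. We measure the regularity of $E$ by
$$\omega_E(t):=\sup_{|h|\le t}|E\,\triangle\,(E+h)|.$$
Our main result is

**Theorem 1.2.** *There exists $C=C(d)>0$ such that for every set $E\subset\mathbb R^d$ of finite measure one can find countably many Lipschitz boxes $\Omega_i$, of sizes $\ell_i$, and signs $\varepsilon_i=\pm1$ with*
$$\chi_E=\sum_i\varepsilon_i\chi_{\Omega_i}\quad\text{in }L^1(\mathbb R^d)\tag{1.1}$$
*and*
$$\sum_i\ell_i^{d-1}\min\{\ell_i,t\}\le C\,\omega_E(t)\quad\text{for every }t>0.\tag{1.2}$$
*In particular, for every $\alpha\in(0,1)$,*
$$\sum_i\ell_i^{d}\le C|E|,\qquad\sum_i\ell_i^{d-\alpha}\le C\alpha(1-\alpha)P_\alpha(E),\qquad\sum_i\ell_i^{d-1}\le C\operatorname{Per}(E).\tag{1.3}$$

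The reverse of (1.2) holds for every representation (1.1), so the decomposition is optimal at all scales simultaneously. The signs are needed, because a set of finite perimeter and positive measure may contain no box, even up to a null set. Flat lids would not do either: if they did, $D\chi_E$ would be concentrated on countably many hyperplanes.

To state the functional form of Theorem 1.2, set
$$V_\alpha(u):=\alpha(1-\alpha)[u]_{W^{\alpha,1}}\quad\text{for }\alpha\in(0,1),\qquad V_1(u):=|Du|(\mathbb R^d).$$

**Theorem 1.3.** *Let $\alpha\in(0,1]$, and let $g\in L^\infty(\mathbb R^d)$ satisfy $|\int_\Omega g|\le\ell(\Omega)^{d-\alpha}$ for every Lipschitz box $\Omega$. There exists $C=C(d)>0$ such that*
$$\Big|\int_{\mathbb R^d}g\,u\Big|\le C\,V_\alpha(u)$$
*for every $u\in L^1_{\rm loc}(\mathbb R^d)$ such that $gu\in L^1(\mathbb R^d)$ and $|\{|u|>t\}|<\infty$ for all $t>0$.*

When $g$ is the mollification of a nonnegative measure, this is the trace inequality of [15] and [19]. The new feature is that $g$ may change sign. We give three applications.

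The first concerns the equation $\operatorname{div}Y=f$, or equivalently the dual of $\dot W^{1,1}$. Meyers and Ziemer [15] showed that a nonnegative measure $f$ is the divergence of a bounded field exactly when $f(B_r(x))\le Cr^{d-1}$. For signed measures, the known criterion tests $f$ against all smooth sets [18]; see also [3, 5]. It suffices to test against boxes. Here $\rho_\delta$ is a standard mollifier.

**Corollary 1.4.** *A distribution $f$ in $\mathbb R^d$ is the divergence of some $Y\in L^\infty(\mathbb R^d;\mathbb R^d)$ if and only if*
$$[f]:=\sup_{\delta>0}\,\sup_{\Omega}\frac{1}{\ell(\Omega)^{d-1}}\Big|\int_\Omega\rho_\delta*f\Big|<\infty,$$
*where $\Omega$ runs over the Lipschitz boxes. The least value of $\|Y\|_{L^\infty}$ is comparable to $[f]$.*

The second concerns the fractional gradient $D^\alpha u:=\nabla I_{1-\alpha}u$, where $I_\beta$ is the Riesz potential. The norm $\|D^\alpha u\|_{L^1}$ is weaker than $[u]_{W^{\alpha,1}}$, and it still controls $\|u\|_{L^{d/(d-\alpha)}}$ [20]. However, Spector [22] showed that the trace inequality
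$$\int_{\mathbb R^d}|u|\,\mathrm d\mu\le C\|D^\alpha u\|_{L^1}\quad\text{for every }u\in C_c^\infty(\mathbb R^d)\tag{1.4}$$
fails for some measures with $\mu(B_r(x))\le r^{d-\alpha}$. We determine when it holds. By a *Lipschitz graph* we mean the graph of an $L$-Lipschitz function over an arbitrary hyperplane.

**Theorem 1.5.** *Let $\alpha\in(0,1)$. A nonnegative Radon measure $\mu$ satisfies (1.4) if and only if there exists $A>0$ such that*
$$\int_{B_r(x)}\frac{\mathrm d\mu(y)}{\operatorname{dist}(y,\Gamma)^{1-\alpha}}\le A\,r^{d-1}\tag{1.5}$$
*for every Lipschitz graph $\Gamma$, every $x\in\Gamma$ and every $r>0$.*

On Ahlfors regular sets, flat discs are the only obstruction:

**Corollary 1.6.** *Let $\alpha\in(0,1)$, and let $\mu$ be a measure with support $K$ such that $\mu(B_r(x))\sim r^{d-\alpha}$ for $x\in K$ and $0<r<\operatorname{diam}K$. Then (1.4) holds if and only if there exists $\eta>0$ such that every $(d-1)$-dimensional disc of any radius $r$ contains a point at distance at least $\eta r$ from $K$.*

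The third concerns singular integrals. Let $\kappa\in C^\infty(\mathbb R^d\setminus\{0\})$ be homogeneous of degree $-d$ with mean zero on the unit sphere, and let
$$T_*u(x):=\sup_{\epsilon>0}\Big|\int_{|y|>\epsilon}\kappa(y)\,u(x-y)\,\mathrm dy\Big|.$$
Convolution with $\kappa$ does not preserve $W^{1,1}$ [2], so the next estimate does not reduce to the inequality of Meyers and Ziemer.

**Theorem 1.7.** *Assume that $\kappa$ is even. There exists $C=C(d,\kappa)>0$ such that*
$$\int_{\mathbb R^d}T_*u\,\mathrm d\mu\le\frac C\alpha\,V_\alpha(u)$$
*for every $\alpha\in(0,1]$, every $u\in L^1(\mathbb R^d)$ and every nonnegative measure $\mu$ with $\mu(B_r(x))\le r^{d-\alpha}$ for all balls.*

For $\alpha=1$ this is false for the Riesz transforms, since $T_*\chi_Q$ is then infinite on a face of a cube $Q$.

Finally, Theorem 1.2 writes every integral cycle of dimension $d-1$ as a sum of cycles of bounded density, with comparable total mass. Hernandez and Spector [11] proved the corresponding statement for closed curves, and based on it their estimates for divergence-free fields. We show that it fails in every other dimension. We write $\mathbf M$ for the mass of a current.

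**Theorem 1.8.** *Let $2\le k\le d-2$ and $\Lambda,A>0$. There exists a nonzero polyhedral integral $k$-cycle $T$ in $\mathbb R^d$ with the following property. If $T=\sum_i\lambda_iS_i$, where $\lambda_i\in\mathbb R$ and the $S_i$ are integral $k$-cycles with $\|S_i\|(B_r(x))\le\Lambda r^k$ for all balls, then*
$$\sum_i|\lambda_i|\,\mathbf M(S_i)\ge A\,\mathbf M(T).$$

Let us compare Theorem 1.2 with earlier decompositions.

- Spector, Stockdale and Stolyarov [23] decompose the gradient of a $BV$ function into atoms $D\chi_F$ that satisfy a size condition on their heat extension. The sets $F$ have no further geometric regularity.
- Jones [13] partitioned simply connected planar domains with rectifiable boundary into Lipschitz domains of comparable total perimeter. Analogues in higher dimension [14, 16] assume that the boundary is flat or uniformly rectifiable.
- Young [24] decomposed cycles with coefficients in a finite cyclic group into uniformly rectifiable pieces. Naor and Young [17] obtained related decompositions in Heisenberg groups.

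For the classical perimeter alone, combining [24] with the corona constructions of [8, 14, 16] is another conceivable route to Lipschitz pieces. We have not found such a statement in the literature, and our proof uses none of this theory.

We do borrow from [24] the idea of reducing the problem to almost minimizing sets. A counterexample of least perimeter cannot be improved by local averaging. It is therefore almost monotone on most cubes of a fixed smaller scale. A one-sided Boxing inequality, in the spirit of De Giorgi's Lipschitz approximation, then replaces it by a Lipschitz epigraph outside a small family of cubes. The branched surfaces in the proof of Theorem 1.8 are inspired by Schioppa's unrectifiable normal currents [21].

The paper is organized as follows. Sections 2 and 3 contain the applications, assuming Theorems 1.2 and 1.3. These two theorems are proved in Section 4, and Theorem 1.8 is proved in Section 5. Standard facts on $BV$ functions and currents can be found in [1, 9].

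## 2. BOUNDED SOLUTIONS OF THE DIVERGENCE EQUATION

The family of Lipschitz boxes contains the cubes and is invariant under translations. In particular, if $f\in L^1_{\rm loc}$, the mollifier can be omitted from the definition of $[f]$.

*Proof of Corollary 1.4.* If $f=\operatorname{div}Y$, the divergence theorem gives
$$\Big|\int_\Omega\rho_\delta*f\Big|\le\|Y\|_{L^\infty}\operatorname{Per}(\Omega)\le C\|Y\|_{L^\infty}\ell(\Omega)^{d-1}.$$

Conversely, suppose that $[f]<\infty$, and let $g_\delta:=\rho_\delta*f*(\delta^{-d}\chi_{(0,\delta)^d})$. The values of $g_\delta$ are averages of $\rho_\delta*f$ over cubes of side $\delta$, so $|g_\delta|\le[f]/\delta$. By translation invariance, $|\int_\Omega g_\delta|\le[f]\,\ell(\Omega)^{d-1}$ for every box. We apply Theorem 1.3 with $\alpha=1$ and let $\delta\to0$ to get
$$|\langle f,\varphi\rangle|\le C[f]\,\|\nabla\varphi\|_{L^1}\quad\text{for every }\varphi\in C_c^\infty(\mathbb R^d).$$
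By the Hahn–Banach theorem, the functional $\nabla\varphi\mapsto-\langle f,\varphi\rangle$ is represented by a field $Y$ with $\|Y\|_{L^\infty}\le C[f]$. Then $\operatorname{div}Y=f$. $\square$

## 3. TRACE INEQUALITIES FOR NONLOCAL OPERATORS

We begin with the fractional gradient. In the next two proofs $\beta:=1-\alpha$, constants may depend on $\alpha$, and
$$\mathcal Lv(x):=(-\Delta)^{\beta/2}v(x)=c_{d,\beta}\int_{\mathbb R^d}\frac{v(x)-v(y)}{|x-y|^{d+\beta}}\,\mathrm dy.$$

*Proof of Theorem 1.5.* Assume (1.5). Taking for $\Gamma$ a hyperplane through $x$, we find that $\mu(B_r(x))\le Ar^{d-\alpha}$.

Let $\Omega$ be a box of size $\ell$ and let $x_0\in\Omega$. We have $|\mathcal L\chi_\Omega(x)|\le C\operatorname{dist}(x,\partial\Omega)^{-\beta}$, and also $|\mathcal L\chi_\Omega(x)|\le C\ell^d|x-x_0|^{-d-\beta}$ when $|x-x_0|\ge2\operatorname{diam}\Omega$. The boundary of $\Omega$ lies in $2d$ Lipschitz graphs, each of which meets $\overline\Omega$. Using (1.5) near $\Omega$ and dyadic annuli away from it, we obtain
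$$\int_{\mathbb R^d}|\mathcal L\chi_\Omega|\,\mathrm d\mu\le CA\ell^{d-1}+CA\sum_{j\ge0}\ell^d(2^j\ell)^{-d-\beta}(2^j\ell)^{d-\alpha}\le CA\ell^{d-1}.\tag{3.1}$$

Given $u\in C_c^\infty(\mathbb R^d)$, set
$$v:=I_\beta u,\qquad\psi_\delta:=\rho_\delta*\big((\operatorname{sgn}u)\mu\big)\in C_c^\infty(\mathbb R^d),\qquad g:=\mathcal L\psi_\delta.$$
The function $g$ is bounded and integrable, and $v$ is bounded and tends to zero at infinity. Since $\int_\Omega g=\int\psi_\delta\,\mathcal L\chi_\Omega$, estimate (3.1) for the translates of $\Omega$ gives $|\int_\Omega g|\le CA\,\ell(\Omega)^{d-1}$. By Theorem 1.3,
$$\Big|\int\psi_\delta u\Big|=\Big|\int gv\Big|\le CA\|\nabla v\|_{L^1}=CA\|D^\alpha u\|_{L^1}.$$
Letting $\delta\to0$, we get (1.4).

Now assume (1.4). Rescaled bump functions show that $\mu(B_r(x))\le Cr^{d-\alpha}$. As $d-\alpha>d-1$, the measure $\mu$ vanishes on Lipschitz graphs. Since $\|D^\alpha u\|_{L^1}\le C[u]_{W^{\alpha,1}}\le C\|u\|_{W^{1,1}}$, cutoffs and Fatou's lemma extend (1.4) to $u\in C^\infty\cap W^{1,1}$.

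Fix $\Gamma$, $x\in\Gamma$ and $r>0$, and let $U$ be the part of $B_{4r}(x)$ below $\Gamma$. We apply (1.4) to $u=\mathcal L(\rho_\delta*\chi_U)$, for which $D^\alpha u=\nabla(\rho_\delta*\chi_U)$. As $\delta\to0$, Fatou's lemma yields
$$\int_{B_r(x)\setminus\Gamma}|\mathcal L\chi_U|\,\mathrm d\mu\le C\operatorname{Per}(U)\le Cr^{d-1}.$$
Let $y\in B_r(x)\setminus\Gamma$, let $z\in\Gamma$ be a nearest point, and let $t=|y-z|$. Each side of $\Gamma$ occupies a fixed proportion of the ball $B_t(z)\subset B_{4r}(x)$. The integrand that defines $\mathcal L\chi_U(y)$ has constant sign, so $|\mathcal L\chi_U(y)|\ge ct^{-\beta}$. This proves (1.5). $\square$

*Proof of Corollary 1.6.* With $m(t):=\mu(\{y\in B_r(x):\operatorname{dist}(y,\Gamma)<t\})$, the left-hand side of (1.5) equals
$$\beta\int_0^\infty m(t)\,t^{-\beta-1}\,\mathrm dt.$$

Suppose that every point of a disc of center $x$ and radius $r/2$ lies within $\eta r$ of $K$, where $\eta$ is small. Let $\Gamma$ be the hyperplane of the disc. For $2\eta r<t<r/2$ there are at least $c(r/t)^{d-1}$ disjoint balls of radius $t$ centered in the disc. Each contains a ball of radius $t/2$ centered on $K$. Hence $m(t)\ge cr^{d-1}t^\beta$, and the integral is at least $cr^{d-1}\log\frac1{4\eta}$. Thus (1.5) bounds $\eta$ from below.

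Conversely, assume the condition on discs, and let $\Gamma$ be the graph of an $L$-Lipschitz function $\phi$. Every cube in the base hyperplane contains a subcube $S$, of relative size at least $c(d,\eta)$, on which $\phi$ is within $\eta\,\ell(S)/8$ of an affine function. Indeed, otherwise a sequence of rescaled counterexamples would converge uniformly to a Lipschitz function that is nowhere differentiable.

Apply the hypothesis to the disc of radius $\ell(S)/4$ in the graph of this affine function, centered above the center of $S$. We find a point of $\Gamma$ over $S$ at distance at least $\eta\,\ell(S)/8$ from $K$. Consequently there exists $n=n(d,\eta)$ such that every cube in the base has a dyadic subcube $S'$, $n$ generations below it, over which $\Gamma$ stays at distance at least $\ell(S')$ from $K$.

Start from a cube of side comparable to $r$ and iterate. Among its subcubes $jn$ generations below, at most $(2^{n(d-1)}-1)^j$ carry a piece of $\Gamma$ whose distance to $K$ is less than their side. Hence, for some $\gamma>0$,
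$$m(t)\le C(r/t)^{d-1-\gamma}\,t^{d-\alpha}\quad\text{for }t<r.$$
Together with $m(t)\le Cr^{d-\alpha}$ for $t\ge r$, this gives (1.5). $\square$

For Theorem 1.7 we use the boundedness of singular integrals on Lipschitz graphs [6], in the following form from [7, Part III]. Let $\mathcal K$ be odd, smooth away from the origin and homogeneous of degree $1-d$. Let $\Gamma$ be a Lipschitz graph, and let $\nu$ be a nonnegative measure with $\nu(B_r(x))\le r^{d-1}$ for all balls. Then
$$\int_{\mathbb R^d}\sup_{\epsilon>0}\Big|\int_{\Gamma\setminus B_\epsilon(x)}\mathcal K(x-y)\,b(y)\,\mathrm d\mathcal H^{d-1}(y)\Big|^2\mathrm d\nu(x)\le C\int_\Gamma|b|^2\,\mathrm d\mathcal H^{d-1},\tag{3.2}$$
where $C$ depends only on $d$ and $\mathcal K$.

*Proof of Theorem 1.7.* Since $\kappa$ is even and has mean zero, there is a smooth even function $\Phi$, homogeneous of degree $0$, whose spherical Laplacian equals $\kappa$ on the unit sphere. The field $\mathcal K:=|x|^{2-d}\nabla\Phi$ is odd, homogeneous of degree $1-d$ and tangent to the spheres centered at the origin. It satisfies $\operatorname{div}\mathcal K=\kappa$ away from the origin.

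Let $\Omega$ be a box of size $\ell$ with outer normal $n$. For each $x$ and all but countably many $\epsilon$, the divergence theorem gives
$$\int_{\Omega\setminus B_\epsilon(x)}\kappa(x-y)\,\mathrm dy=-\int_{\partial\Omega\setminus B_\epsilon(x)}\mathcal K(x-y)\cdot n(y)\,\mathrm d\mathcal H^{d-1}(y).$$
The left-hand side is continuous in $\epsilon$, so the exceptional values do not affect $T_*\chi_\Omega$.

Let $B$ be a ball of radius $2\operatorname{diam}\Omega$ centered at $x_0\in\Omega$. The restriction of $\mu$ to $B$ gives mass at most $C\ell^{1-\alpha}r^{d-1}$ to every ball of radius $r$. Applying (3.2) to the $2d$ faces of $\Omega$, and then the Cauchy–Schwarz inequality, we get $\int_BT_*\chi_\Omega\,\mathrm d\mu\le C\ell^{d-\alpha}$. Outside $B$ we have $T_*\chi_\Omega(x)\le C\ell^d|x-x_0|^{-d}$. Therefore
$$\int_{\mathbb R^d}T_*\chi_\Omega\,\mathrm d\mu\le C\ell^{d-\alpha}\sum_{j\ge0}2^{-j\alpha}\le\frac C\alpha\,\ell^{d-\alpha}.$$

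Each truncated integral, at each point, is a continuous linear functional on $L^1$. Hence (1.1) implies $T_*\chi_E\le\sum_iT_*\chi_{\Omega_i}$ everywhere, and (1.3) gives the theorem for $u=\chi_E$. In general,
$$T_*u\le\int_0^\infty\big(T_*\chi_{\{u>t\}}+T_*\chi_{\{u<-t\}}\big)\,\mathrm dt,$$
and we conclude with the classical and fractional coarea formulas [1], [19, Lemma 4.3]:
$$\int_0^\infty\big(V_\alpha(\chi_{\{u>t\}})+V_\alpha(\chi_{\{u<-t\}})\big)\,\mathrm dt=V_\alpha(u).\tag{3.3}$$
$\square$

## 4. PROOFS OF THE MAIN RESULTS

In this section all constants depend only on $d$. Dyadic cubes are products of intervals $[a,b)$. We write $\ell(Q)$ for the side of $Q$, $Q^\circ$ for its interior, and $3Q$ for the union of $Q$ and its neighbors of the same size.

Given $s\in\{-1,1\}^d$, let $n=s/\sqrt d$ and write $x=x'+\tau n$ with $x'\in n^\perp$. A *cut cube* of size $\ell(Q)$ is a set
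$$Q\cap\{\tau>\phi(x')\},$$
where $Q$ is a dyadic cube, $s$ is any choice of signs and $\phi$ is $L$-Lipschitz. The cube $Q$ itself and the empty set are examples. The intersection of a cut cube with a dyadic subcube of $Q$ is again a cut cube. It suffices to work with these sets, because of

**Lemma 4.1.** *The indicator function of a cut cube of size $\ell$ is almost everywhere the difference of the indicator functions of two Lipschitz boxes of size $\sqrt d\,\ell$.*

*Proof.* All faces of $Q$ make the same angle with $n$, so $Q^\circ=\{a(x')<\tau<b(x')\}$ for two functions $a,b$ on $n^\perp$ with Lipschitz constant $\sqrt{d-1}\le L$. Up to a null set, the cut cube is $\{\phi_1<\tau<\phi_2\}$, where $\phi_1=\max\{a,\phi\}$ and $\phi_2=\max\{\phi_1,b\}$.

Let $\ell'=\sqrt d\,\ell$. On $Q$, the coordinate $\tau$ stays in an interval $[\tau_0,\tau_0+\ell']$ and $x'$ stays in a cube $S\subset n^\perp$ of side $\ell'$. Truncating $\phi_1$ and $\phi_2$ to this interval does not change the set. The two boxes are $\{x'\in S,\ \tau_0-\ell'<\tau<\phi_j(x')\}$ for $j=1,2$. $\square$

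A *cell* is a dyadic cube of side one, and a *lattice set* is a finite union of cells. For a lattice set $F$ we put $\sigma_i:=\partial_i\chi_F$. This is a signed sum of surface measures of unit faces orthogonal to $e_i$. We have $|D\chi_F|=\sum_i|\sigma_i|$, and $\operatorname{Per}(F)$ is an integer.

The next lemma is a one-sided Boxing inequality. It only charges the faces at which $\chi_F$ decreases in one of the directions $s_ie_i$.

**Lemma 4.2.** *Let $F$ be a lattice set, let $Q$ be a dyadic cube with $\ell(Q)\ge1$, and let $s\in\{-1,1\}^d$. Denote by $\lambda$ the restriction of $\sum_i(s_i\sigma_i)^-$ to $Q^\circ$. There exist a cut cube $G$ in $Q$ and disjoint dyadic cubes $Q_j\subset Q$, of side at least one, such that*
$$\chi_F=\chi_G\ \text{ a.e. in }Q\setminus\bigcup_jQ_j\qquad\text{and}\qquad\sum_j\ell(Q_j)^{d-1}\le C_1\lambda(Q).$$

*Proof.* Let $\epsilon:=4^{-1}3^{-d}16^{1-d}$. Call a dyadic cube $P\subset Q$ *heavy* if $\lambda(P)>\epsilon\,\ell(P)^{d-1}$. A cell of positive $\lambda$-measure has measure at least one, and so is heavy. The maximal heavy cubes therefore have side at least one. They are disjoint and satisfy $\sum\ell(P)^{d-1}\le\lambda(Q)/\epsilon$.

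For each maximal heavy cube $P$, the set $3P\cap Q$ consists of at most $3^d$ dyadic cubes of side $\ell(P)$. Let the $Q_j$ be the maximal ones among all these cubes, and let $W$ be their union. The required estimate holds with $C_1=3^d/\epsilon$.

For $x\in Q\setminus W$ and $0<r<\ell(Q)$ we have
$$\lambda(x+[-r,r]^d)\le3^d\epsilon\,(2r)^{d-1}.\tag{4.1}$$
Indeed, this cube is covered by $3^d$ dyadic cubes $P'$ with side in $(r,2r]$ and $x\in3P'$. None of them is heavy, since $x\notin W$.

Let $A^+$ be the union of the interiors of the cells in $(Q\cap F)\setminus W$, and let $A^-$ be the union of the interiors of the cells in $Q\setminus(F\cup W)$. Let $\mathcal C:=\{z'+\tau n:\tau>L|z'|\}$.

*Claim.* If $x\in A^+$ and $y\in A^-$, then $y-x\notin\mathcal C$.

Suppose that $z:=y-x\in\mathcal C$. Since $L=3\sqrt d$, the numbers $s_iz_i$ are positive and lie within a factor $2$ of each other. Consider the rectangles
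$$R(a,b):=\{x+(t_1z_1,\dots,t_dz_d):a<t_i<b\text{ for all }i\}\subset Q^\circ,$$
and the two-sided chain
$$\dots,\ R(\tfrac18,\tfrac14),\ R(\tfrac14,\tfrac12),\ R(\tfrac12,\tfrac34),\ R(\tfrac34,\tfrac78),\ \dots$$
that goes from $x$ to $y$. Any two consecutive rectangles $R,R'$ lie in a cube $H=x+[-r,r]^d$ or $H=y+[-r,r]^d$ with $r<\ell(Q)$, and have all their sides at least $r/8$.

Choose $p\in R$ and $p'\in R'$ independently and uniformly. Join $p$ to $p'$ by changing one coordinate at a time, so that the $i$th segment runs in the direction $s_ie_i$. The path stays in $H\cap Q^\circ$. If $p\in F$ and $p'\notin F$, then almost surely some segment crosses a face charged by $\lambda$. The $d-1$ coordinates that are frozen along the $i$th segment are uniformly distributed on a set of measure at least $(r/8)^{d-1}$. Hence, by (4.1),
$$\frac{|R\cap F|}{|R|}\cdot\frac{|R'\setminus F|}{|R'|}\le\frac{\lambda(H)}{(r/8)^{d-1}}\le\frac14.$$
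Thus, if $F$ occupies at least half of $R$, it occupies at least half of $R'$. But the rectangles close to $x$ are contained in $F$, and those close to $y$ are disjoint from $F$. This contradiction proves the Claim.

If $A^+$ is empty, take $G=\emptyset$. Otherwise, $A^++\mathcal C$ is the strict epigraph of an $L$-Lipschitz function on $n^\perp$. It contains the open set $A^+$, and by the Claim it is disjoint from $A^-$. Take $G=Q\cap(A^++\mathcal C)$. $\square$

For a dyadic cube $P$, define the *defect of monotonicity*
$$\Delta(P):=\sum_{i=1}^d\min\{\sigma_i^+(P^\circ),\sigma_i^-(P^\circ)\}.$$
This is the least value, over all $s$, of the total mass of $\lambda$ in Lemma 4.2 applied to $P$. We now show that a large defect allows one to decrease the perimeter.

**Lemma 4.3.** *Let $Q\subset Q_0$ be dyadic cubes, and let $F\subset Q_0$ be a lattice set. Let $\ell=\ell(Q)$ and $h=2^{-m}\ell$, with $m\ge1$ and $h\ge2$. There exists a lattice set $F'\subset Q_0$, obtained from $F$ by filling or emptying some dyadic cubes of side $h$ in $3Q\cap Q_0$, such that*
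$$\operatorname{Per}(F')\le\operatorname{Per}(F)-\frac12\sum_{P\subset Q,\ \ell(P)=h/2}\Delta(P)+C_2\,2^{-m}\,|D\chi_F|(3Q).$$

*Proof.* Let $u=\chi_F$, and let $v$ be the function equal to the average of $u$ on each dyadic cube $S$ of side $h$. Let $\zeta$ be equal to $1$ on $Q$, and to $(1-j2^{-m})^+$ on the $j$th layer of such cubes around $Q$. Then $\zeta$ vanishes on the outermost layer of $3Q$ and beyond it, and its values $\zeta_S$ on adjacent cubes differ by at most $2^{-m}$. Set $w:=(1-\zeta)u+\zeta v$.

Fix $i$. The lower face of $S$ in the direction $e_i$ belongs to $S$. Computing the jumps of $w$ across such faces, we find
$$\partial_iw=(1-\zeta)\sigma_i+\zeta\,\partial_iv+(v-u)_-\,\partial_i\zeta,$$
where $(v-u)_-$ is the trace from the cube below. The Poincaré trace inequality $\int_{\partial S}|u-v|\le C|Du|(S^\circ)$ bounds the mass of the last term by $C2^{-m}|Du|(3Q)$.

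Let $\theta_S$ be the tent function on $S\cup(S-he_i)$: it depends only on $x_i$ there, equals $1$ on the common face, and decreases linearly to $0$ at the two opposite faces. Averaging $u(x)-u(x-he_i)$ over $S$ gives
$$|\partial_iv|(S)=\Big|\int\theta_S\,\mathrm d\sigma_i\Big|=\int\theta_S\,\mathrm d|\sigma_i|-2\min\Big\{\int\theta_S\,\mathrm d\sigma_i^+,\int\theta_S\,\mathrm d\sigma_i^-\Big\}.$$
The functions $\theta_S$ add up to one, and $\sum_S\zeta_S\theta_S\le\zeta+2^{-m}\chi_{3Q}$.

On each dyadic cube $P\subset Q$ of side $h/2$, one of the functions $\theta_S$ is at least $1/2$, and the corresponding $\zeta_S$ is at least $1/2$. Since a minimum of two sums is at least the sum of the minima, we obtain
$$|\partial_iw|(\mathbb R^d)\le|\sigma_i|(\mathbb R^d)-\frac12\sum_P\min\{\sigma_i^+(P^\circ),\sigma_i^-(P^\circ)\}+C2^{-m}|Du|(3Q).$$

We sum over $i$. The function $w$ is constant on cells, so the coarea formula provides $t\in(0,1)$ such that $F':=\{w>t\}$ has perimeter at most $\sum_i|\partial_iw|(\mathbb R^d)$. On each $S$, the function $w$ is a nondecreasing function of $u$. Hence $F'\cap S$ is $\emptyset$, $F\cap S$ or $S$. Finally, $w=u$ outside $3Q$ and $w=0$ outside $Q_0$. $\square$

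These two lemmas give the discrete form of the theorem.

**Proposition 4.4.** *Let $Q_0$ be a dyadic cube, and let $F\subset Q_0$ be a finite union of dyadic cubes. Then $\chi_F$ is almost everywhere a finite signed sum of indicator functions of cut cubes, associated with dyadic cubes $Q_i\subset Q_0$ such that*
$$\sum_i\ell(Q_i)^{d-1}\le C_*\operatorname{Per}(F).$$

*Proof.* By scaling, we may assume that $F$ is a lattice set. For an integer-valued function $u$, let $\|u\|_*$ be the infimum of $\sum_i\ell(Q_i)^{d-1}$ over all such representations of $u$, and write $\|F\|_*=\|\chi_F\|_*$. This quantity is subadditive, and it is finite for lattice sets in $Q_0$. It suffices to prove that $\|F\|_*\le C_*\operatorname{Per}(F)$ for some $C_*=C_*(d)$.

Set $\Lambda:=3^d(4d+1)$. Choose $m\ge1$ such that $C_2\Lambda2^{-m}\le1/(16C_1)$, and set $C_0:=2^{m+2}$. We require
$$C_*\ge2C_0\qquad\text{and}\qquad C_*\ge16\,C_1\,3^d\,2^m(C_0+1),$$
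and we impose one more lower bound at the end.

Suppose that the inequality fails, and let $F\subset Q_0$ be a lattice counterexample of least perimeter. If $F'\subset Q_0$ is a lattice set of smaller perimeter, then
$$C_*\operatorname{Per}(F)<\|F\|_*\le\|\chi_F-\chi_{F'}\|_*+C_*\operatorname{Per}(F').$$
Hence, for every lattice set $F'\subset Q_0$,
$$\operatorname{Per}(F)-\operatorname{Per}(F')\le C_*^{-1}\|\chi_F-\chi_{F'}\|_*.\tag{4.2}$$

*Claim.* For every dyadic cube $Q\subset Q_0$ with $\ell(Q)\ge1$, we have $\|F\cap Q\|_*\le C_0\,\ell(Q)^{d-1}$.

We argue by induction on $\ell=\ell(Q)$. If $\ell\le2^m$, the decomposition into cells gives $\|F\cap Q\|_*\le\ell^d\le2^m\ell^{d-1}$. Assume now that $h:=2^{-m}\ell\ge2$ and that the Claim holds for all smaller cubes.

We first bound the perimeter near $Q$. Let $Q'\subset Q_0$ be a dyadic cube of side $\ell$. Splitting it into its children gives $\|F\cap Q'\|_*\le2C_0\ell^{d-1}$. Moreover,
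$$\operatorname{Per}(F\setminus Q')\le\operatorname{Per}(F)-|D\chi_F|(Q'^\circ)+2d\,\ell^{d-1}.$$
Thus (4.2) yields $|D\chi_F|(Q'^\circ)\le(2d+1)\ell^{d-1}$. Adding the faces of the $3^d$ cubes that form $3Q$, we get
$$|D\chi_F|(3Q)\le\Lambda\ell^{d-1}.$$

Next, let $F'$ be given by Lemma 4.3. By the induction hypothesis, filling or emptying one cube of side $h$ costs at most $(C_0+1)h^{d-1}$. There are at most $3^d2^{md}$ such cubes, so
$$\|\chi_F-\chi_{F'}\|_*\le3^d2^m(C_0+1)\ell^{d-1}.$$
Lemma 4.3, inequality (4.2) and our choice of constants now give
$$\sum_{P\subset Q,\ \ell(P)=h/2}\Delta(P)\le\frac{\ell^{d-1}}{4C_1}.\tag{4.3}$$

In each of these cubes $P$, apply Lemma 4.2 with the signs that realize $\Delta(P)$. We obtain a cut cube $G$ and cubes $P_j\subset P$ such that
$$\chi_{F\cap P}=\chi_G+\sum_j\big(\chi_{F\cap P_j}-\chi_{G\cap P_j}\big)\quad\text{a.e.}$$
The induction hypothesis applies to the cubes $P_j$, so
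$$\|F\cap P\|_*\le(h/2)^{d-1}+(C_0+1)\,C_1\,\Delta(P).$$
We sum over the $2^{(m+1)d}$ cubes $P$ and use (4.3):
$$\|F\cap Q\|_*\le\Big(2^{m+1}+\frac{C_0+1}4\Big)\ell^{d-1}\le C_0\,\ell^{d-1}.$$
This proves the Claim.

We conclude with the usual dyadic Boxing argument. Consider the maximal dyadic cubes $Q\subset Q_0$ in which $F$ has density greater than $2^{-d-1}$. They are disjoint, have side at least one and cover $F$. If $Q_0$ is one of them, then $\ell(Q_0)^{d-1}\le C_3\operatorname{Per}(F)$ by the isoperimetric inequality. Otherwise, the density of $F$ in each of them lies in $(2^{-d-1},1/2]$, and the relative isoperimetric inequality gives $\ell(Q)^{d-1}\le C_3|D\chi_F|(Q^\circ)$. In both cases the Claim implies
$$\|F\|_*\le C_0C_3\operatorname{Per}(F).$$
This is a contradiction once $C_*\ge C_0C_3$. $\square$

It remains to control all scales at once and to pass to arbitrary sets. The selection of scales below is the standard one in the theory of $K$-functionals [4].

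*Proof of Theorem 1.2.* By Lemma 4.1, it suffices to find a decomposition into cut cubes. We may assume that $|E|>0$. The function $\omega:=\omega_E$ is then positive, bounded, nondecreasing and subadditive, and it tends to zero at the origin. In particular, $\omega(t)/t$ is nonincreasing along the powers of $2$. It is enough to prove (1.2) when $t$ is a power of $2$, and we only use such scales in Steps 1–3.

*Step 1: volume and perimeter together.* Let $F$ be a nonempty finite union of dyadic cubes. Choose $r$ with $r\le|F|/\operatorname{Per}(F)<2r$, and apply Proposition 4.4 to $F\cap Q$ for each dyadic cube $Q$ of side $r$. By the trace inequality on cubes,
$$\sum_Q\operatorname{Per}(F\cap Q)\le C\big(\operatorname{Per}(F)+|F|/r\big)\le C\operatorname{Per}(F).$$
All the resulting pieces have size $\ell_i\le r$, so $\sum_i\ell_i^d\le Cr\operatorname{Per}(F)\le C|F|$. Therefore
$$\sum_i\ell_i^{d-1}\min\{\ell_i,t\}\le C\min\{|F|,\,t\operatorname{Per}(F)\}\quad\text{for all }t.\tag{4.4}$$

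*Step 2: selection of scales.* Let $E_t$ be the union of the dyadic cubes of side $t$ in which $E$ has density greater than $1/2$. There are finitely many, and none when $t$ is large. For cubes $P,P'$ of side $t$, let
$$J(P,P'):=\int_P\int_{P'}|\chi_E(y)-\chi_E(z)|\,\mathrm dy\,\mathrm dz.$$
The sum of $J(P,P')$ over equal or adjacent cubes is at most $Ct^d\omega(t)$. We have $|(E\triangle E_t)\cap P|\le t^{-d}J(P,P)$. We also have $J(P,P')\ge t^{2d}/4$ if exactly one of $P,P'$ lies in $E_t$. Hence
$$|E\triangle E_t|\le C\omega(t)\qquad\text{and}\qquad\operatorname{Per}(E_t)\le C\omega(t)/t.\tag{4.5}$$

Fix a scale $t_0$. Given $t_j$, let $t_{j+1}$ be the least larger scale such that
$$\omega(t_{j+1})\ge2\,\omega(t_j)\qquad\text{and}\qquad\frac{\omega(t_{j+1})}{t_{j+1}}\le\frac12\,\frac{\omega(t_j)}{t_j}.\tag{4.6}$$
Since $\omega$ is bounded, the process stops at some $t_N$, and $\sup\omega\le2\omega(t_N)$. Applying (4.5) with $t$ large gives $|E|\le C\omega(t_N)$. Put $t_{N+1}=\infty$ and $E_\infty=\emptyset$, and define
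$$a_j:=\omega(t_{j+1})\ \ (j<N),\qquad a_N:=2\omega(t_N),\qquad b_j:=\omega(t_j)/t_j.$$

We write
$$\chi_{E_{t_0}}=\sum_{j=0}^N\big(\chi_{E_{t_j}\setminus E_{t_{j+1}}}-\chi_{E_{t_{j+1}}\setminus E_{t_j}}\big).$$
By (4.5), the two sets in the $j$th term have measure at most $Ca_j$ and perimeter at most $Cb_j$. In view of (4.4), we obtain a decomposition of $\chi_{E_{t_0}}$ that satisfies (1.2), provided that
$$\sum_{j=0}^N\min\{a_j,tb_j\}\le8\,\omega(t)\quad\text{for all }t.\tag{4.7}$$

If $t\le t_0$, the sum is at most $2tb_0\le2\omega(t)$. Suppose that $t_i\le t<t_{i+1}$. By (4.6),
$$\sum_{j<i}a_j\le2\omega(t)\qquad\text{and}\qquad\sum_{j>i}tb_j\le2\omega(t).$$
If $i=N$, then $a_i\le2\omega(t)$. If $i<N$, the scale $t'=t_{i+1}/2\ge t$ violates one of the conditions in (4.6). Either $\omega(t')<2\omega(t_i)$, and then $a_i\le2\omega(t')\le4\omega(t)$; or $b_i<2\omega(t')/t'$, and then $tb_i\le2\omega(t)$. This proves (4.7).

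*Step 3: passage to the limit.* Let $t_0\to0$. By (1.2) with $t=\ell(Q)$, the number of pieces attached to a given dyadic cube $Q$ is bounded independently of $t_0$. The cut cubes in $Q$ form a compact family in $L^1$, by the Arzelà–Ascoli theorem. Along a diagonal subsequence, for every $Q$, the number and signs of the pieces stabilize and the pieces converge. The limiting family satisfies (1.2) by Fatou's lemma.

For every $t_0$, and also in the limit, the pieces have size at most $C|E|^{1/d}$, and those of size less than $t$ have total measure at most $C\omega(t)$. A bounded set meets only finitely many dyadic cubes with side between $t$ and $C|E|^{1/d}$. Since $\omega(t)\to0$ and $\chi_{E_{t_0}}\to\chi_E$ in $L^1$, the identity passes to the limit in $L^1_{\rm loc}$. The limiting series converges absolutely in $L^1$, and (1.1) follows.

*Step 4: proof of (1.3).* We have $\omega(t)\le2|E|$ and $\omega(t)\le t\operatorname{Per}(E)$. The first and third estimates follow by letting $t\to\infty$ and $t\to0$ in (1.2).

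For the second one, let $\delta(h):=|E\triangle(E+h)|$. If $|h|\le t$, we average $\delta(h)\le\delta(z)+\delta(h-z)$ over $z\in B_{t/2}(h/2)$ and obtain $\omega(t)\le Ct^{-d}\int_{B_t}\delta$. By Fubini's theorem,
$$\int_0^\infty\omega(t)\,\frac{\mathrm dt}{t^{1+\alpha}}\le\frac C{d+\alpha}\int_{\mathbb R^d}\frac{\delta(h)}{|h|^{d+\alpha}}\,\mathrm dh\le CP_\alpha(E).$$
On the other hand,
$$\int_0^\infty\min\{\ell,t\}\,\frac{\mathrm dt}{t^{1+\alpha}}=\frac{\ell^{1-\alpha}}{\alpha(1-\alpha)}.$$
It remains to integrate (1.2) against $t^{-1-\alpha}\,\mathrm dt$. $\square$

*Proof of Theorem 1.3.* Let $E$ have finite measure. Since $g$ is bounded, (1.1) can be integrated against $g$ term by term. By (1.3),
$$\Big|\int_Eg\Big|\le\sum_i\ell_i^{d-\alpha}\le CV_\alpha(\chi_E).$$
Since $gu\in L^1$, Fubini's theorem gives
$$\int_{\mathbb R^d}gu=\int_0^\infty\Big(\int_{\{u>t\}}g-\int_{\{u<-t\}}g\Big)\,\mathrm dt,$$
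and the conclusion follows from (3.3). $\square$

## 5. CYCLES OF HIGHER CODIMENSION

In codimension at least two, a surface can split into $q$ nearby sheets that are permuted around a branch set. If the sheets are at distance of order $\epsilon$, this increases the mass by order $\epsilon^2$. A cycle of bounded density cannot occupy all $q$ sheets, and so it has to cross the gaps between them, at a cost of order $\epsilon$. Theorem 1.8 comes from repeating this at $\epsilon^{-2}$ scales.

Fix $2\le k\le d-2$ and $\Lambda>0$. Call an integral $k$-cycle $S$ *admissible* if $\|S\|(B_r(x))\le\Lambda r^k$ for all balls. Let $Q=(-1,1)^k$, regarded as a subset of $\mathbb R^k\times\{0\}\subset\mathbb R^d$.

**Lemma 5.1.** *There exist $q\in\mathbb N$ and $C,c_0>0$, depending only on $d$, $k$ and $\Lambda$, with the following property. For every small $\epsilon>0$ there are a polyhedral integral $k$-current $\Sigma$ supported in $[-1,1]^d$, a continuous $k$-form $\xi$ with compact support in $(-1,1)^d$, and a compact set $H\subset(-1,1)^d$ disjoint from $\operatorname{spt}\Sigma$, such that*

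(i) *$\partial\Sigma=q\,\partial[\![Q]\!]$ and $q|Q|\le\mathbf M(\Sigma)\le(1+C\epsilon^2)\,q|Q|$;*

(ii) *$\Sigma(\xi)\ge c_0\,q|Q|$;*

(iii) *$|S(\xi)|\le C\epsilon^{-1}\|S\|(H)$ for every admissible $S$.*

*Proof.* Write $z=x_1+ix_2$, and let
$$D:=\{x\in Q:\tfrac14<|z|<\tfrac12,\ |x_j|<\tfrac12\text{ for }j\ge3\}.$$
Choose $q\ge2$ such that $q|D|>2\Lambda d^k$. Consider the $q$-fold covering
$$\widetilde Q:=\{(x,\zeta)\in Q\times\mathbb C:z\ne0,\ \zeta^q=z/|z|\},$$
with the flat metric pulled back from $Q$. The preimage $\widetilde D$ of $D$ is a connected bounded Lipschitz domain of volume $q|D|$.

Fix a compactly supported piecewise affine map $w:\widetilde Q\to\mathbb C\subset\mathbb R^{d-k}$ that is close to $\zeta$ over $\overline D$. Then, for some $c>0$, the $q$ values of $w$ over each point of $\overline D$ are at mutual distance at least $4c$.

Let $\Sigma$ be the image of $\widetilde Q$ under $(x,\zeta)\mapsto(x,\epsilon w(x,\zeta))$. Near $\partial Q$ and near $\{z=0\}$ it coincides with $q[\![Q]\!]$. Its projection on $\mathbb R^k$ is $q[\![Q]\!]$, and its area element is at most $1+C\epsilon^2$. This gives (i).

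For $x\in\overline D$ and $y\in\mathbb R^{d-k}$, let
$$\delta(x,y):=\epsilon^{-1}\min_\zeta|y-\epsilon w(x,\zeta)|.$$
This function is locally $C\epsilon^{-1}$-Lipschitz. Define
$$U_t:=\{x\in D,\ \delta<t\},\qquad H:=\{x\in\overline D,\ c\le\delta\le2c\}.$$
For small $\epsilon$, the sets $H$ and $\overline{U_{2c}}$ lie in $(-1,1)^d$. On $U_{2c}$ the minimizing $\zeta$ is unique, and it defines a map $\pi:U_{2c}\to\widetilde D$ that is locally the orthogonal projection.

Fix $\phi\in C_c(D)$ with $0\le\phi\le1$ and $\int\phi\ge|D|/2$, and set
$$\xi:=\phi(x)\Big(\frac1c\int_c^{2c}\chi_{U_t}\,\mathrm dt\Big)\,\mathrm dx_1\wedge\dots\wedge\mathrm dx_k.$$
This form is continuous, and $\Sigma(\xi)=q\int\phi$. This gives (ii).

Let $S$ be admissible. For almost every $t\in(c,2c)$, the push-forward under $\pi$ of the restriction of $S$ to $U_t$ is a top-dimensional integral current in $\widetilde D$. It is thus given by an integer-valued function $m_t\in BV(\widetilde D)$. Since $\partial S=0$, the variation of $m_t$ is at most the mass of the slice of $S$ by $\{\delta=t\}$ over $D$. By the slicing inequality,
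$$\int_c^{2c}|Dm_t|(\widetilde D)\,\mathrm dt\le C\epsilon^{-1}\|S\|(H).$$
Moreover,
$$\int_{\widetilde D}|m_t|\le\|S\|(B_d(0))\le\Lambda d^k<\tfrac12|\widetilde D|.$$
As $m_t$ takes integer values, it vanishes on at least half of $\widetilde D$. The Poincaré inequality on the connected domain $\widetilde D$ then gives $\int|m_t|\le C|Dm_t|(\widetilde D)$. Since
$$S(\xi)=\frac1c\int_c^{2c}\int_{\widetilde D}\phi\,m_t\;\mathrm dt,$$
we obtain (iii). $\square$

If $\Phi$ is a similarity of ratio $r$, we put $\xi_\Phi:=r^k(\Phi^{-1})^*\xi$. Admissibility is invariant under similarities, so (iii) holds with the same constant for $\xi_\Phi$ and $\Phi(H)$.

*Proof of Theorem 1.8.* Fix a small $\epsilon$ and let $N:=\lfloor\epsilon^{-2}\rfloor$. Starting from the boundary $T_0$ of a $(k+1)$-simplex, we construct polyhedral cycles $T_1,\dots,T_N$ such that $q^nT_n$ is integral.

Given $T_n$, represent it on a simplicial complex. Choose finitely many similarities $\Phi$ such that:

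- the cubes $\Phi([-1,1]^d)$ are pairwise disjoint;
- each of them meets $\operatorname{spt}T_n$ exactly in $\Phi(\overline Q)$, which lies in the relative interior of a $k$-simplex;
- the sets $\Phi(Q)$ carry at least half of the mass of $T_n$.

These cubes can be taken as small as we like. In each of them $T_n=\theta\,\Phi_\#[\![Q]\!]$, and we may orient $\Phi$ so that $\theta>0$. Replace this piece by $(\theta/q)\,\Phi_\#\Sigma$, and call the resulting cycle $T_{n+1}$. Set $\xi_n:=\sum_\Phi\xi_\Phi$ and $H_n:=\bigcup_\Phi\Phi(H)$. By Lemma 5.1,
$$\mathbf M(T_n)\le\mathbf M(T_{n+1})\le(1+C\epsilon^2)\,\mathbf M(T_n),\qquad T_{n+1}(\xi_n)\ge\frac{c_0}2\,\mathbf M(T_0),$$
and the compact set $H_n$ is disjoint from $\operatorname{spt}T_{n+1}$.

By taking the cubes small enough at each stage, we ensure two further properties. First, the cubes of stage $n$ avoid $H_0,\dots,H_{n-1}$. This is possible because, by induction, these compact sets are disjoint from $\operatorname{spt}T_n$. Hence the sets $H_n$ are pairwise disjoint.

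Second, $|T_{n+1}(\xi_j)-T_n(\xi_j)|\le c_0\mathbf M(T_0)/(4N)$ for all $j<n$. Indeed, $T_{n+1}-T_n$ is a sum of cycles of small diameter and bounded total mass, cycles vanish on constant forms, and each $\xi_j$ is uniformly continuous.

Let $\xi_*:=\sum_{n<N}\xi_n$. We have $\mathbf M(T_N)\le e^C\mathbf M(T_0)$, and so
$$T_N(\xi_*)\ge\frac{c_0N}4\,\mathbf M(T_0)\ge c\,\epsilon^{-2}\,\mathbf M(T_N).$$
On the other hand, for every admissible $S$,
$$|S(\xi_*)|\le C\epsilon^{-1}\sum_{n<N}\|S\|(H_n)\le C\epsilon^{-1}\mathbf M(S).$$

Take $T:=q^NT_N$, and suppose that $T=\sum_i\lambda_iS_i$ with admissible $S_i$ and $\sum_i|\lambda_i|\mathbf M(S_i)<\infty$. The series converges in mass, so it can be tested against $\xi_*$. We get
$$\sum_i|\lambda_i|\,\mathbf M(S_i)\ge c'\epsilon^{-1}\,\mathbf M(T),$$
where $c'>0$ does not depend on $\epsilon$. It suffices to take $\epsilon\le c'/A$. $\square$
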